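\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\At}{\mathrm{At}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Wr}{\mathsf{W}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title[Universality of locally compact Polish groups]{Universality problems on non-archimedean locally compact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine in which senses one locally compact Polish group can contain all non-archimedean locally compact Polish groups. Denoting the latter class by $\mathcal T$, we prove that:
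\begin{enumerate}
\item there is no SQ-universal group for $\mathcal T$: for every locally compact Polish group $G$, some compactly generated group in $\mathcal T$ does not embed, even abstractly, into any Hausdorff quotient of $G$;
\item there is a group in $\mathcal T$ such that every group in $\mathcal T$ is a quotient of one of its closed subgroups; and
\item there is a surjectively universal group among the members of $\mathcal T$ with a compatible two-sided invariant metric.
\end{enumerate}

The first result extends a theorem of Tucker-Drob from subgroups to subgroups of quotients, and contains a negative answer to a question of Gao and Xuan. Its proof uses a countable family of closed normal subgroups of $G$, defined from the non-abelian composition factors of a compact open subgroup.
\end{abstract}
\maketitle

\section{Introduction}

We call a Polish group {\it non-archimedean} when every neighborhood of its identity contains an open subgroup. By van Dantzig's theorem, a locally compact Polish group is non-archimedean iff it is totally disconnected. Let $\mathcal T$ be the class of all non-archimedean locally compact Polish groups. Given a class of Polish groups, a member $G$ of the class is
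\begin{enumerate}
\item[(1)] {\it universal} if every member is a closed subgroup of $G$;
\item[(2)] {\it surjectively universal} if every member is a quotient of $G$;
\item[(3)] {\it SQ-universal} if every member is a closed subgroup of a quotient of $G$;
\item[(4)] {\it weakly universal} if every member is a quotient of a closed subgroup of $G$.
\end{enumerate}
Here groups are considered up to topological isomorphism, and quotients are always taken by closed normal subgroups. Each of (1) and (2) implies (3), and (3) implies (4). Further alternation of closed subgroups and quotients gives nothing beyond (4).

Uspenskij \cite{Us} found a universal Polish group, and Ding \cite{Ding} found a surjectively universal one. The class of non-archimedean Polish groups also has both kinds of objects (cf.~\cite{Gao}). In contrast, Malicki \cite{Ma} used an ordinal rank to show that there is not even a weakly universal group among the Polish groups with a compatible complete left-invariant metric. Gao and Xuan \cite{GX} asked whether $\mathcal T$ has a surjectively universal member. Wesolek \cite{We} pointed out that, if the decomposition ranks of his elementary groups are unbounded below $\omega_1$, then there is no SQ-universal elementary group, and the answer to this question is negative. Recently, Tucker-Drob \cite{TD} proved that no locally compact Polish group contains a discrete copy of every finitely generated group. So $\mathcal T$ has no universal member.

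Neither approach decides (3) or (4) for $\mathcal T$. Countable groups give no obstruction, since all of them are quotients of one countable free group. The decomposition rank is not defined for non-elementary groups, so it does not restrict the subgroups of a non-elementary quotient.

In this article, we settle both problems. For a countable discrete group $\Gamma$, let
$$\Wr(\Gamma)=\Alt(5)^\Gamma\rtimes\Gamma,$$
where $\Gamma$ shifts the coordinates and the full product $\Alt(5)^\Gamma$ is a compact open subgroup. Then $\Wr(\Gamma)\in\mathcal T$, and it is compactly generated if $\Gamma$ is finitely generated. Our main result is the following:

\begin{theorem}\label{A}
Let $(G_i)$ be a sequence of locally compact Polish groups. Then there is a finitely generated group $\Gamma$ such that, for every $i$ and every closed normal subgroup $N$ of $G_i$, there is no injective homomorphism, continuous or not, from $\Wr(\Gamma)$ to $G_i/N$. In particular, $\mathcal T$ has no SQ-universal member.
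\end{theorem}

The groups $G_i$ need not be totally disconnected. The group $\Wr(\Gamma)$ is profinite-by-discrete, hence elementary, so the theorem applies to the class of elementary groups as well. For the question of Gao and Xuan, subgroups of $\mathbb Q$ already suffice:

\begin{theorem}\label{B}
Let $G$ be a locally compact Polish group. Then there are only countably many sets $S$ of primes such that $\Wr(\mathbb Z[1/p:p\in S])$ is topologically isomorphic to a quotient of $G$.
\end{theorem}

Both theorems come from a structural result. Call an element $g$ of a topological group a {\it shift element} if there is a finite non-abelian simple subgroup $A$ such that every neighborhood of the identity contains $g^nAg^{-n}$ for all but finitely many $n<\omega$. A group may have continuum many quotients, but countably many of them detect the shift elements of all the others:

\begin{theorem}\label{C}
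Every locally compact Polish group $G$ has a countable family $\mathcal R(G)$ of closed normal subgroups with the following property. If $N$ is a closed normal subgroup of $G$ and $gN$ is a shift element of $G/N$, then there is an $R\in\mathcal R(G)$ such that
\begin{enumerate}
\item[(1)] $N\subseteq R$; and
\item[(2)] $g^m\notin R$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

The closest earlier results are the finiteness theorems of Caprace and Monod \cite{CM} and of Reid and Wesolek \cite{RW} on simple quotients and chief factors of compactly generated groups. Those theorems set aside compact and discrete factors, which are the only ones occurring in $\Wr(\Gamma)$. Theorem~\ref{A} follows from Theorem~\ref{C} together with Tucker-Drob's theorem. The latter is used nowhere else in this article.

If we exchange the order of subgroups and quotients, the answer changes:

\begin{theorem}\label{D}
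There is a weakly universal group $G$ in $\mathcal T$. Moreover, every $H\in\mathcal T$ is topologically isomorphic to $L/F$, where $L$ is a closed subgroup of $G$ and $F$ is a discrete free normal subgroup of $L$.
\end{theorem}

Consequently, any ordinal rank on $\mathcal T$ which does not increase under closed subgroups and quotients attains a maximum. So Theorem~\ref{A} cannot be obtained by showing that such a rank is unbounded.

Finally, recall that a Polish group is {\it TSI} if some compatible metric on it is two-sided invariant. The groups $\Wr(\Gamma)$ have compact open normal subgroups, but they cannot be replaced by TSI groups:

\begin{theorem}\label{E}
The class of TSI groups in $\mathcal T$ has a surjectively universal member.
\end{theorem}

\section{Preliminaries}

We write $[g,h]=ghg^{-1}h^{-1}$ and $\cj gZ=gZg^{-1}$. The normalizer of $Z$ in $G$ is $N_G(Z)$, and the identity component of $G$ is $G^\circ$. We use freely that a continuous surjective homomorphism between Polish groups is open. All profinite groups below are second countable.

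We need the following classical facts on locally compact groups (cf.~\cite{MZ} and \cite[\S7]{HR}).
\begin{enumerate}
\item[(a)] A locally compact group is a Lie group iff it has {\it no small subgroups}, i.e., some neighborhood of the identity contains no non-trivial subgroup.
\item[(b)] In a connected locally compact group, every neighborhood of the identity contains a compact normal subgroup with Lie quotient.
\item[(c)] $G/G^\circ$ is totally disconnected. If $\pi:G\to\bar G$ is a quotient homomorphism, then $\pi(G^\circ)$ is a dense subgroup of $\bar G^\circ$.
\end{enumerate}

Wielandt \cite{Wi} showed that the non-abelian composition factors of a finite group correspond to its perfect subnormal subgroups with a unique maximal normal subgroup. In the rest of this section, we prove the profinite version of this correspondence.

Let $U$ be a profinite group. An open subgroup $P$ is {\it subnormal} if there is a finite chain $U=P_0\trianglerighteq P_1\trianglerighteq\dots\trianglerighteq P_m=P$. The open subnormal subgroups are closed under finite intersections. A closed subgroup $Z$ is {\it pro-subnormal} if $ZW$ is subnormal for every open normal subgroup $W$ of $U$. For example, closed normal subgroups are pro-subnormal.

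\begin{proposition}\label{subn}
Let $Z$ be a closed subgroup of a profinite group $U$.
\begin{enumerate}
\item[(1)] $Z$ is pro-subnormal iff it is an intersection of open subnormal subgroups.
\item[(2)] If $Z$ is pro-subnormal and $\pi:U\to\bar U$ is a quotient homomorphism, then $\pi(Z)$ is pro-subnormal in $\bar U$.
\item[(3)] If $Z$ is pro-subnormal, then a closed subgroup $M$ of $Z$ is pro-subnormal in $Z$ iff it is pro-subnormal in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One direction follows from $Z=\bigcap_WZW$. Suppose $Z$ is the intersection of a family of open subnormal subgroups, and let $W$ be open and normal. By compactness, some finite intersection $P$ of members of the family is contained in $ZW$. Then $ZW=PW$ is subnormal.

(2) For $\bar W$ open and normal in $\bar U$, we have $\pi(Z)\bar W=\pi(Z\pi^{-1}(\bar W))$.

(3) Suppose $M$ is pro-subnormal in $Z$, and $W$ is open and normal in $U$. By (2), $MW/W$ is subnormal in $ZW/W$, which is subnormal in $U/W$. The converse follows from (1), since $P\cap Z$ is open and subnormal in $Z$ whenever $P$ is so in $U$.
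\end{proof}

A {\it factor} of $U$ is a pair $(K,L)$ of open subnormal subgroups such that $L$ is normal in $K$ and $K/L$ is simple. It is {\it non-abelian} if $K/L$ is. We say that a subgroup $Z$ {\it lies over} $(K,L)$ if $Z\subseteq K$ and $Z\not\subseteq L$. If such a $Z$ is pro-subnormal, then its image in $K/L$ is a non-trivial subnormal subgroup, so $ZL=K$.

Given an open normal subgroup $W$, a composition series of $U/W$ yields a chain $U=K_0\supseteq\dots\supseteq K_r=W$ in which each $(K_i,K_{i+1})$ is a factor. Every subgroup not contained in $W$ lies over one of these $r$ factors. In particular, every non-trivial subgroup of $U$ lies over some factor.

\begin{definition}
A pro-subnormal subgroup $Z$ of $U$ is an {\it atom} of $U$ if it has an open normal subgroup $Z^*$ such that
\begin{enumerate}
\item[(1)] $Z/Z^*$ is a non-abelian simple group; and
\item[(2)] every proper closed normal subgroup of $Z$ is contained in $Z^*$.
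\end{enumerate}
We denote the set of all atoms of $U$ by $\At(U)$.
\end{definition}

Note that $Z^*$ is determined by the topological group $Z$.

\begin{lemma}\label{unique}
Let $(K,L)$ be a factor of $U$.
\begin{enumerate}
\item[(1)] If an atom $Z$ lies over $(K,L)$, then $Z^*=Z\cap L$ and $(K,L)$ is non-abelian.
\item[(2)] If $(K,L)$ is non-abelian, then exactly one atom lies over it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $Z/(Z\cap L)\cong K/L$ is simple, and $Z\cap L\subseteq Z^*\ne Z$. So $Z\cap L=Z^*$.

(2) Let $\mathcal F$ be the family of open subnormal subgroups lying over $(K,L)$. We first show that $P\cap Q\in\mathcal F$ for $P,Q\in\mathcal F$. Take chains
$$K=P_0\trianglerighteq\dots\trianglerighteq P_m=P,\qquad K=Q_0\trianglerighteq\dots\trianglerighteq Q_n=Q.$$
We prove by induction on $i+j$ that $P_i\cap Q_j$ maps onto $K/L$. This is clear if $i=0$ or $j=0$. Otherwise,
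$$[P_i\cap Q_{j-1},\,P_{i-1}\cap Q_j]\subseteq P_i\cap Q_j,$$
and the left side maps onto $[K/L,K/L]=K/L$.

Put $Z=\bigcap\mathcal F$. The compact sets $P\setminus L$, $P\in\mathcal F$, have the finite intersection property. So $Z$ is a pro-subnormal subgroup lying over $(K,L)$. It is the least one, because any such subgroup is an intersection of members of $\mathcal F$. By Proposition~\ref{subn}(3), every proper closed normal subgroup of $Z$ is therefore contained in $L$. Thus $Z$ is an atom.

Assume that $Z'\ne Z$ is another atom lying over $(K,L)$. Then $Z\subsetneq Z'$, so $ZW\ne Z'$ for some open normal subgroup $W$ of $Z'$. Since $ZW$ is subnormal in $Z'$, it is contained in a proper open normal subgroup of $Z'$. This gives $Z\subseteq(Z')^*\subseteq L$, a contradiction.
\end{proof}

\begin{lemma}\label{atoms}
Let $U$ be a profinite group.
\begin{enumerate}
\item[(1)] Every open subgroup of $U$ contains all but finitely many atoms. The set $\At(U)$ is countable, and each atom has finitely many $U$-conjugates.
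\item[(2)] If $\pi:U\to\bar U$ is a quotient homomorphism, then $Z\mapsto\pi(Z)$ is a bijection from $\{Z\in\At(U):Z\not\subseteq\ker\pi\}$ onto $\At(\bar U)$.
\item[(3)] If $U$ and $V$ are compact open subgroups of a group in $\mathcal T$, then the symmetric difference of $\At(U)$ and $\At(V)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be open and normal in $U$. By Lemma~\ref{unique}, the number of atoms not contained in $W$ is at most the composition length of $U/W$. These atoms form a finite conjugation-invariant set, and $\At(U)$ is the union of countably many such sets.

(2) If $Z\not\subseteq\ker\pi$, then $Z\cap\ker\pi\subseteq Z^*$. So $\pi(Z)$ is an atom with $\pi(Z)^*=\pi(Z^*)$. Now let $\bar Z\in\At(\bar U)$. It lies over a non-abelian factor $(\bar K,\bar L)$, whose preimage $(K,L)$ is a non-abelian factor of $U$. For $Z\in\At(U)$, Lemma~\ref{unique} gives
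$$\pi(Z)=\bar Z\iff\pi(Z)\mbox{ lies over }(\bar K,\bar L)\iff Z\mbox{ lies over }(K,L).$$
Exactly one atom satisfies the last condition.

(3) Choose an open normal subgroup $W$ of $V$ with $W\subseteq U$. If $P$ is open and subnormal in $U$, then $P\cap W$ is open and subnormal in $W$, hence in $V$. By Proposition~\ref{subn}(1), every atom of $U$ contained in $W$ is an atom of $V$. So $\At(U)\setminus\At(V)$ is finite by (1). The other difference is finite by symmetry.
\end{proof}

\section{Definition of the family $\mathcal R(G)$}

We consider non-archimedean groups first. Let $G\in\mathcal T$, and let $U$ be a compact open subgroup of $G$. For an atom $Z$ of any compact open subgroup of $G$, we define
$$C(Z)=\{g\in G:\forall z\in Z\,([g,z]\in Z^*)\}.$$
It is clear that $C(\cj gZ)=\cj gC(Z)$ for $g\in G$.

\begin{lemma}\label{detect}
\begin{enumerate}
\item[(1)] For each $Z\in\At(U)$, the set $C(Z)$ is a neighborhood of $1_G$.
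\item[(2)] If $A$ is a finite non-abelian simple subgroup of $U$, then $A\not\subseteq C(Z)$ for some $Z\in\At(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closed subgroup $N_U(Z)$ has finite index in $U$ by Lemma~\ref{atoms}(1), so it is open. Choose an open normal subgroup $W$ of $U$ with $Z\cap W\subseteq Z^*$. For $w\in W\cap N_U(Z)$ and $z\in Z$, we have $[w,z]\in Z\cap W$. So $W\cap N_U(Z)\subseteq C(Z)$.

(2) The group $A$ lies over a factor $(K,L)$. Being simple, it embeds into $K/L$, so this factor is non-abelian. Let $Z$ be the atom lying over it. Then $ZL=K$ and $Z^*\subseteq L$. If $A\subseteq C(Z)$, the image of $A$ is central in $K/L$, which is impossible.
\end{proof}

The next lemma shows that a shift element moves some atom along an infinite ray inside $\At(U)$.

\begin{lemma}\label{ray}
Let $g$ be a shift element of $G$. Then there is a $Z\in\At(U)$ such that the groups $\cj{g^k}Z$, $k<\omega$, are pairwise distinct atoms of $U$.
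\end{lemma}

\begin{proof}
Let $A$ witness that $g$ is a shift element, and put $A_n=\cj{g^n}A$. By Lemma~\ref{atoms}(3), the set
$$E=\{Z'\in\At(U):\cj gZ'\notin\At(U)\}=\At(U)\setminus\At(g^{-1}Ug)$$
is finite. By Lemma~\ref{detect}(1), there is an $n$ such that
\begin{equation}\label{small}
A_{n+k}\subseteq U\cap\bigcap_{Z'\in E}C(Z')\quad(\forall k<\omega).
\end{equation}
Use Lemma~\ref{detect}(2) to choose $Z\in\At(U)$ with $A_n\not\subseteq C(Z)$, and put $Z_k=\cj{g^k}Z$. Then $A_{n+k}\not\subseteq C(Z_k)$ for all $k$. By (\ref{small}), no $Z_k$ belongs to $E$. It follows by induction that all $Z_k$ belong to $\At(U)$.

If $Z_k=Z_{k+m}$ for some $m\ge1$, then $g^m$ normalizes $Z$. So $A_{n+jm}\not\subseteq C(Z)$ for all $j<\omega$. This is impossible, since $C(Z)$ is a neighborhood of $1_G$.
\end{proof}

\begin{definition}
For $Z\in\At(U)$, we define
$$Y(Z)=\{Z'\in\At(U):\exists h\in G\,(Z'=\cj hZ)\},$$
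$$J(Z)=\{g\in G:\cj gZ'=Z'\mbox{ for all but finitely many }Z'\in Y(Z)\}.$$
Let $R(Z)$ be the closure of $J(Z)$ in $G$.
\end{definition}

\begin{lemma}\label{dichotomy}
Let $Z\in\At(U)$.
\begin{enumerate}
\item[(1)] $R(Z)$ is a closed normal subgroup of $G$.
\item[(2)] If $N$ is a closed normal subgroup of $G$, then $Z\subseteq N$ or $N\subseteq R(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $J(Z)$ is a subgroup. Conjugation by $h\in G$ maps $Y(Z)$ onto the set of atoms of $\cj hU$ which are conjugate to $Z$. By Lemma~\ref{atoms}(3), this set has finite symmetric difference with $Y(Z)$. So $\cj hJ(Z)=J(Z)$.

(2) Suppose $Z\not\subseteq N$. Since $N$ is normal, it contains no member of $Y(Z)$. Fix $h\in N$. By Lemma~\ref{atoms}(3), $\cj hZ'\in\At(U)$ for all but finitely many $Z'\in Y(Z)$. For such a $Z'$, the atoms $Z'$ and $\cj hZ'$ have the same non-trivial image in $UN/N$. By Lemma~\ref{atoms}(2), they are equal. Hence $h\in J(Z)$.
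\end{proof}

The point of the definition is that $R(Z)$ does not depend on $N$. We can now prove the non-archimedean case of Theorem~\ref{C}.

\begin{theorem}\label{td}
Let $G\in\mathcal T$, let $U$ be a compact open subgroup, and let $N$ be a closed normal subgroup. If $gN$ is a shift element of $G/N$, then there is a $Z\in\At(U)$ such that $N\subseteq R(Z)$ and $g^m\notin R(Z)$ for all $m\ge1$.
\end{theorem}

\begin{proof}
Let $\pi:G\to G/N$ be the quotient map. Then $G/N\in\mathcal T$, and $\pi(U)$ is a compact open subgroup of it. Lemma~\ref{ray} gives pairwise distinct atoms $\bar Z_k$ of $\pi(U)$ with $\bar Z_{k+1}=\cj{\pi(g)}\bar Z_k$. By Lemma~\ref{atoms}(2), there is a unique $Z_k\in\At(U)$ with $\pi(Z_k)=\bar Z_k$.

The $Z_k$ are pairwise distinct. So, by Lemma~\ref{atoms}(3), there is a $k_0$ such that $\cj gZ_k\in\At(U)$ for all $k\ge k_0$. As $\pi(\cj gZ_k)=\bar Z_{k+1}$, uniqueness gives
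$$\cj gZ_k=Z_{k+1}\quad(\forall k\ge k_0).$$
Put $Z=Z_{k_0}$. Then $Z_k\in Y(Z)$ for $k\ge k_0$. Since $Z\not\subseteq N$, Lemma~\ref{dichotomy} gives $N\subseteq R(Z)$.

Assume that $g^m\in R(Z)$ for some $m\ge1$. The open set $Ug^m$ meets $J(Z)$, say $ug^m\in J(Z)$ with $u\in U$. Then $\cj uZ_{k+m}=Z_k$ for all large $k$. Thus, for large $k$, the distinct atoms $Z_k,Z_{k+m},Z_{k+2m},\dots$ are all conjugate in $U$. This contradicts Lemma~\ref{atoms}(1).
\end{proof}

Now we turn to arbitrary locally compact Polish groups. In the identity component, simple Lie quotients take the place of atoms.

\begin{definition}
Let $G$ be a locally compact Polish group. We denote by $\mathcal P(G)$ the set of all closed normal subgroups $P$ of $G^\circ$ such that $G^\circ/P$ is a Lie group with trivial center and non-abelian simple Lie algebra. For $P\in\mathcal P(G)$, we define
$$R'(P)=\bigcap_{h\in G}\cj hN_G(P).$$
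\end{definition}

Note that $G$ acts on $\mathcal P(G)$ by conjugation, and that $R'(P)$ is a closed normal subgroup of $G$.

\begin{lemma}\label{Lie}
Let $G$ be a locally compact Polish group.
\begin{enumerate}
\item[(1)] $\mathcal P(G)$ is countable.
\item[(2)] If $A$ is a finite non-abelian simple subgroup of $G^\circ$, then $A\cap P=\{1_G\}$ for some $P\in\mathcal P(G)$.
\item[(3)] If $\pi:G\to\bar G$ is a quotient homomorphism, then $\bar P\mapsto G^\circ\cap\pi^{-1}(\bar P)$ is an injection from $\mathcal P(\bar G)$ to $\mathcal P(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a connected Lie group. Dividing by the solvable radical and then by the center, we obtain a surjection $L\to S_1\times\dots\times S_r$ with solvable kernel, where each $S_i$ is a connected simple Lie group with trivial center. The members of $\mathcal P(L)$ are the kernels of the $r$ maps $L\to S_i$. So $\mathcal P(L)$ is finite, and (2) holds for $L$.

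By fact (b), there are compact normal subgroups $K_j$, $j<\omega$, of $G^\circ$ such that each $G^\circ/K_j$ is a Lie group and every neighborhood of $1_G$ contains some $K_j$. By fact (a), every $P\in\mathcal P(G)$ contains some $K_j$. This proves (1). For (2), choose $j$ with $A\cap K_j=\{1_G\}$ and apply the first paragraph to $G^\circ/K_j$.

(3) Put $P=G^\circ\cap\pi^{-1}(\bar P)$ and $S=\bar G^\circ/\bar P$. The induced homomorphism $f:G^\circ/P\to S$ is continuous and injective, and it has dense image by fact (c). So $G^\circ/P$ is a non-trivial connected locally compact group with no small subgroups, hence a Lie group. The image of its Lie algebra is a non-zero subspace of the Lie algebra of $S$. This subspace is invariant under the adjoint action of a dense subgroup of $S$, hence of $S$. So it is an ideal, and therefore the whole Lie algebra. Thus $f$ is onto, so it is an isomorphism and $P\in\mathcal P(G)$.

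Suppose $\bar P_1$ and $\bar P_2$ give the same $P$, and let $q_i:\bar G^\circ\to\bar G^\circ/\bar P_i$ be the quotient maps. By the preceding paragraph, there is a topological isomorphism $\theta$ such that $q_2=\theta\circ q_1$ on $\pi(G^\circ)$. By density this holds on $\bar G^\circ$, so $\bar P_1=\bar P_2$.
\end{proof}

\begin{definition}
Let $G$ be a locally compact Polish group, and fix a compact open subgroup $U$ of $G/G^\circ$. The family $\mathcal R(G)$ consists of
\begin{enumerate}
\item[(1)] the preimages in $G$ of the subgroups $R(Z)$ of $G/G^\circ$, for $Z\in\At(U)$; and
\item[(2)] the subgroups $R'(P)$, for $P\in\mathcal P(G)$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{C}]
The family $\mathcal R(G)$ is countable by Lemmas~\ref{atoms}(1) and~\ref{Lie}(1). Let $\pi:G\to\bar G=G/N$ be the quotient map, and let $A\subseteq\bar G$ witness that $\bar g=\pi(g)$ is a shift element. Since $A$ is simple, there are two cases.

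{\sl Case 1:} $A\cap\bar G^\circ$ is trivial. The closed normal subgroup $N'=\pi^{-1}(\bar G^\circ)$ contains $N$ and $G^\circ$, and $gN'$ is a shift element of $G/N'$. It suffices to apply Theorem~\ref{td} to $G/G^\circ$ and $N'/G^\circ$.

{\sl Case 2:} $A\subseteq\bar G^\circ$. Choose $\bar P\in\mathcal P(\bar G)$ meeting $A$ trivially, and put $P=G^\circ\cap\pi^{-1}(\bar P)$. For $h\in G$, we have $\cj hP=G^\circ\cap\pi^{-1}(\cj{\pi(h)}\bar P)$. By Lemma~\ref{Lie}(3), $P\in\mathcal P(G)$, and $h$ normalizes $P$ iff $\pi(h)$ normalizes $\bar P$. In particular $N\subseteq N_G(P)$, so $N\subseteq R'(P)$.

Assume that $g^m\in R'(P)$ for some $m\ge1$. Then $\bar g^m$ normalizes $\bar P$, so each of the groups $\bar g^{mk}A\bar g^{-mk}$, $k<\omega$, embeds into $\bar G^\circ/\bar P$. Every neighborhood of the identity of this Lie group contains one of their images. This contradicts fact (a).
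\end{proof}

\section{Non-existence of universal groups}

In this section, $A$ denotes $\Alt(5)$. For $i\in I$, we write $A_i$ for the $i$-th coordinate subgroup of $A^I$. For $I'\subseteq I$, we identify $A^{I'}$ with the subgroup of elements which are trivial outside $I'$.

The following lemma allows us to treat discontinuous homomorphisms. Its proof is the diagonal argument of Dixon, Neumann and Thomas \cite{DNT}, in the form used by Rosendal and Solecki \cite{RS}.

\begin{lemma}\label{auto}
Let $G$ be a Polish group, $\phi:A^\omega\to G$ any homomorphism, and $\Omega$ a neighborhood of $1_G$. Then $\phi(A_n)\subseteq\Omega$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
Assume that $I=\{n:\phi(A_n)\not\subseteq\Omega\}$ is infinite, and partition $I$ into infinite sets $I_j$, $j<\omega$. Choose a symmetric open neighborhood $B$ of $1_G$ with $B^{720}\subseteq\Omega$, and elements $g_j$ with $G=\bigcup_jg_jB$. Put $X_j=\phi^{-1}(g_jB)$ and $D=\phi^{-1}(B^2)$. Then the $X_j$ cover $A^\omega$, the set $D$ is symmetric, and $X_j^{-1}X_j\subseteq D$.

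There is a $j$ such that $X_j$ projects onto $A^{I_j}$. Otherwise, we could choose an element of $A^\omega$ whose restriction to each $I_j$ is outside the projection of $X_j$, and it would belong to no $X_j$. Fix such a $j$. Then $D$ also projects onto $A^{I_j}$. Hence every inner automorphism of $A^{I_j}$ is induced by conjugation by an element of $D$.

Since $A^{I_j}$ is uncountable, two of its elements belong to the same $X_l$. So there is a non-trivial $h\in D\cap A^{I_j}$. Choose $n\in I_j$ with $h(n)\ne1$, and $a\in A_n$ not commuting with $h$. Then $[a,h]$ is a non-trivial element of $A_n\cap D^4$, and its conjugacy class in $A_n$ is contained in $D^6$. This class generates $A_n$, so every element of $A_n$ is a product of at most $60$ of its members. Thus $A_n\subseteq D^{360}$ and $\phi(A_n)\subseteq B^{720}\subseteq\Omega$, contradicting $n\in I$.
\end{proof}

\begin{corollary}\label{shift}
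Let $G$ be a Polish group and $\phi:\Wr(\Gamma)\to G$ an injective homomorphism. If $\gamma\in\Gamma$ has infinite order, then $\phi(\gamma)$ is a shift element of $G$.
\end{corollary}

\begin{proof}
We have $\gamma^nA_{1_\Gamma}\gamma^{-n}=A_{\gamma^n}$. Apply Lemma~\ref{auto} to the subgroup $A^{\{\gamma^n:n<\omega\}}$.
\end{proof}

We deal with quotients first.

\begin{proof}[Proof of Theorem~\ref{B}]
Write $\Gamma_S=\mathbb Z[1/p:p\in S]$, regarded as an additive group. These groups are pairwise non-isomorphic, because $\Gamma_S$ is $p$-divisible iff $p\in S$. So it suffices to show that, if $\Gamma=\Gamma_S$ and $\pi:G\to\Wr(\Gamma)$ is a quotient homomorphism, then $\Gamma$ is isomorphic to the largest Hausdorff abelian quotient of $G/R$ for some $R\in\mathcal R(G)$.

The integer $1\in\Gamma$ is a shift element of $\Wr(\Gamma)$. By Theorem~\ref{C}, there is an $R\in\mathcal R(G)$ containing $\ker\pi$ such that the closed normal subgroup $M=\pi(R)$ contains no positive integer. Every non-zero subgroup of $\mathbb Q$ contains a positive integer, so $M\cap\Gamma$ is trivial.

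Suppose $M$ is non-trivial. The centralizer of $A^\Gamma$ in $\Wr(\Gamma)$ is trivial, so $M\cap A^\Gamma$ is non-trivial. Taking commutators with coordinate subgroups, we see that $M$ contains one of them, and hence all of them. As $M$ is closed, it contains $A^\Gamma$, and so $M=A^\Gamma$. Therefore, $G/R$ is isomorphic to $\Wr(\Gamma)$ or to $\Gamma$. In both cases, its largest Hausdorff abelian quotient is $\Gamma$.
\end{proof}

For subgroups of quotients, we need the following result.

\begin{theorem}[{Tucker-Drob \cite[Corollary 1.3]{TD}}]\label{TD}
For every sequence $(L_i)$ of locally compact second countable groups, there is a finitely generated group which does not coarsely embed into any $L_i$. In particular, it is not isomorphic to a discrete subgroup of any $L_i$.
\end{theorem}

Let $F_2$ be the free group of rank two. For a countable group $\Lambda$, we consider the restricted wreath product
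$$\Lambda^+=\Big(\bigoplus_{\lambda\in\Lambda}F_2\Big)\rtimes\Lambda.$$
It is finitely generated whenever $\Lambda$ is.

\begin{lemma}\label{discrete}
Let $G$ be a locally compact Polish group, $N$ a closed normal subgroup of $G$, and $\Lambda$ a countable group. If there is an injective homomorphism $\phi:\Wr(\Lambda^+)\to G/N$, then $\Lambda$ is isomorphic to a discrete subgroup of $G/R$ for some $R\in\mathcal R(G)$.
\end{lemma}

\begin{proof}
Let $a,b$ be free generators of the copy of $F_2$ indexed by $1_\Lambda$. The element $[a,b]$ has infinite order, so $\phi([a,b])$ is a shift element by Corollary~\ref{shift}. By Theorem~\ref{C}, there is an $R\in\mathcal R(G)$ containing $N$ such that the composition
$$\psi:\Lambda^+\to G/N\to G/R$$
satisfies $\psi([a,b])\ne1$. Hence
$$\Omega=\{x\in G/R:[\psi(a),x\psi(b)x^{-1}]\ne1\}$$
is an open neighborhood of the identity. For $\lambda\in\Lambda\setminus\{1_\Lambda\}$, the elements $a$ and $\lambda b\lambda^{-1}$ lie in different copies of $F_2$, so they commute. Thus $\psi(\lambda)\notin\Omega$. It follows that $\psi$ is injective on $\Lambda$ and $\psi(\Lambda)$ is discrete.
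\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The groups $G_i/R$, for $i<\omega$ and $R\in\mathcal R(G_i)$, form a countable family. By Theorem~\ref{TD}, some finitely generated group $\Lambda$ is not isomorphic to a discrete subgroup of any of them. By Lemma~\ref{discrete}, $\Gamma=\Lambda^+$ is as required.
\end{proof}

The groups in Theorem~\ref{B} are amenable, while those produced for Theorem~\ref{A} are not. We do not know the answer to the following:

\begin{question}
Can the group $\Gamma$ in Theorem~\ref{A} be chosen amenable?
\end{question}

\section{Existence of universal groups}

We begin with the weakly universal group. It is a standard technique to lift the action of a compactly generated group in $\mathcal T$ from a Cayley--Abels graph to its universal covering tree (cf.~\cite{CH,Se}). The degree of that tree depends on the group. We use infinitely many edge colors to obtain one tree which serves all groups in $\mathcal T$, compactly generated or not.

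\begin{definition}
Let $\Sigma=\{(d,i):1\le d<\omega,\ i<\omega\}$, and write $|c|=d$ for $c=(d,i)\in\Sigma$. A {\it $\Sigma$-graph} is a non-empty countable connected graph without loops, possibly with multiple edges, whose edges are colored by $\Sigma$ so that every vertex is incident with exactly $|c|$ edges of each color $c$.
\end{definition}

Building outward from a root, we see that there is a $\Sigma$-graph $T$ which is a tree, and that it is unique up to color-preserving isomorphism. Thus $T$ is the universal cover of every $\Sigma$-graph. Let $\Aut(T)$ be the group of color-preserving automorphisms of $T$, with the topology of pointwise convergence on vertices. It is a closed subgroup of the symmetric group of a countable set. Only finitely many paths from a given vertex have a given finite sequence of colors. So the stabilizer of a vertex has finite orbits, and hence is compact. Therefore, $\Aut(T)\in\mathcal T$.

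\begin{lemma}\label{graph}
Every $H\in\mathcal T$ acts by color-preserving automorphisms on a $\Sigma$-graph $\Delta$ so that
\begin{enumerate}
\item[(1)] the action on vertices is faithful and has compact open stabilizers; and
\item[(2)] an element which fixes both endpoints of an edge fixes that edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U_n)$ be a neighborhood basis of $1_H$ consisting of compact open subgroups. Let $B$ be the countable discrete group of finite subsets of $\bigsqcup_nH/U_n$ under symmetric difference. Then $H$ acts on $B$ continuously and faithfully by automorphisms. Put
$$H'=(B\rtimes H)\times\mathbb Z/2\mathbb Z,\qquad X=H'/U_0.$$
The group $H$ is open in $H'$, and $X$ is countable. The stabilizers in $H$ of points of $X$ are compact and open. If $h\in H$ fixes $bU_0$ for all $b\in B$, then $h$ acts trivially on $B$. So (1) holds for the vertex set $X$.

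List without repetition the orbits $E_j$ of $H'$ on the two-element subsets of $X$, where $j$ ranges over a subset of $\omega$. Each $E_j$ is the edge set of a regular graph on $X$, of some degree $d_j\ge1$. If $E_j$ is the orbit of $\{U_0,gU_0\}$, then the neighbors of $U_0$ are the cosets contained in the compact set $U_0gU_0\cup U_0g^{-1}U_0$. So $d_j$ is finite. Give the edges in $E_j$ the color $(d_j,j)$. This is an $H$-invariant coloring of the complete graph on $X$.

It remains to supply the unused colors. The generator $\sigma$ of $\mathbb Z/2\mathbb Z$ acts on $X$ without fixed points and commutes with $H$. For each unused color $c$, each pair $\{x,\sigma x\}$, and each $t<|c|$, add an edge $(\{x,\sigma x\},c,t)$ of color $c$ joining $x$ and $\sigma x$. Let $H$ act on these edges through the first coordinate. The resulting graph $\Delta$ is a $\Sigma$-graph, and (2) holds.
\end{proof}

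\begin{proof}[Proof of Theorem~\ref{D}]
We show that $G=\Aut(T)$ works. Given $H\in\mathcal T$, take $\Delta$ as in Lemma~\ref{graph}, and let $p:T\to\Delta$ be the universal covering. A {\it lift} of $h\in H$ is an $\tilde h\in G$ such that $p\circ\tilde h=h\circ p$ on vertices and edges. If $v,w$ are vertices of $T$ with $p(w)=h\cdot p(v)$, then $h$ has exactly one lift sending $v$ to $w$.

Let $L$ be the group of all lifts of elements of $H$. Since $H$ acts faithfully, $\tilde h\mapsto h$ is a well-defined surjective homomorphism $q:L\to H$. Its kernel $F$ is the group of deck transformations. It is isomorphic to the fundamental group of $\Delta$, so it is free.

Fix a vertex $v$ of $T$ and put $x=p(v)$. Then $q$ maps the stabilizer $L_v$ bijectively onto $H_x$. We claim that the inverse homomorphism $s:H_x\to L_v$ is continuous. Given a vertex $w$ of $T$, project the path from $v$ to $w$ into $\Delta$. The elements of $H_x$ which fix all vertices of the projected path form an open subgroup. Each such $h$ fixes the edges of that path too, so $s(h)$ fixes $w$ by the uniqueness of path lifting. This proves the claim.

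As $H_x$ is compact, $s$ is a topological isomorphism. So $L$ has a compact relatively open subgroup $L_v$, on which $q$ is continuous and injective. It follows that $L$ is closed in $G$, that $q$ is continuous, and that $F$ is discrete. Hence $H\cong L/F$.
\end{proof}

Finally, we consider TSI groups. A non-archimedean Polish group is TSI iff its open normal subgroups form a neighborhood basis of the identity (cf.~\cite{GX}). The class of all such groups has a surjectively universal member \cite{Gao,GX}, but that group cannot be locally compact, since it maps onto $\mathbb Z^\omega$.

For a non-empty compact metrizable zero-dimensional space $X$, let $\widehat F(X)$ be the free profinite group over $X$ (cf.~\cite[\S3.3]{RZ}). Every continuous map from $X$ to a profinite group extends uniquely to a continuous homomorphism on $\widehat F(X)$. This group is second countable, since there are only countably many continuous maps from $X$ to a given finite group. We combine it with a free group whose generators form a countable dense-in-itself space, a device also used by Pestov and Uspenskij \cite{PU}.

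\begin{proof}[Proof of Theorem~\ref{E}]
Put $Q=\widehat F(2^\omega)$ and $M=\widehat F(Q\times2^\omega)$. Left translation on the first coordinate induces an action of $Q$ on $M$ by topological automorphisms. An open normal subgroup of $M$ is the kernel of the homomorphism induced by a continuous map from $Q\times2^\omega$ to a finite group. By compactness, this map is invariant under an open subgroup of $Q$. So every open normal subgroup of $M$ has finitely many images under $Q$. Hence the $Q$-invariant open normal subgroups form a neighborhood basis of $1_M$.

Fix a countable dense set $D\subseteq2^\omega$. Let $F$ be the discrete free group on $D$, acting on $M$ through the natural homomorphism $\iota:F\to Q$. Then $G=M\rtimes F$ is a TSI group in $\mathcal T$. We show that every TSI group $H\in\mathcal T$ is a quotient of $G$.

Let $(H_n)$ be a decreasing neighborhood basis of $1_H$ consisting of compact open normal subgroups. Let $P$ be the group of automorphisms of $H_0$ which map each $H_n$ onto itself. It is a closed subgroup of $\prod_n\Aut(H_0/H_n)$, so it is profinite, and it acts continuously on $H_0$. Choose a countable subgroup $\Lambda$ of $H$ with $H=H_0\Lambda$, and let $\theta:\Lambda\to P$ be given by conjugation.

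The space $\overline{\theta(\Lambda)}\times2^\omega$ is a Cantor space, with countable dense subset $\theta(\Lambda)\times D$. Since the Cantor space is countable dense homogeneous, there is a homeomorphism from $2^\omega$ onto this space which maps $D$ onto $\theta(\Lambda)\times D$. Its first coordinate is a continuous map $f:2^\omega\to P$ such that $f(D)=\theta(\Lambda)$, and each point of $\theta(\Lambda)$ has infinitely many preimages in $D$. So there is a surjection $\delta:D\to\Lambda$ with $\theta\circ\delta=f$ on $D$. Extend these maps to a homomorphism $\delta:F\to\Lambda$ and a continuous homomorphism $f:Q\to P$. Then $\theta\circ\delta=f\circ\iota$.

Choose a continuous surjection $e:2^\omega\to H_0$. Let $\kappa:M\to H_0$ be the continuous homomorphism with
$$\kappa(u,x)=f(u)(e(x))\quad(\forall(u,x)\in Q\times2^\omega).$$
It is surjective. For $u\in Q$ and $k\in M$, we have $\kappa(u\cdot k)=f(u)(\kappa(k))$, because both sides are continuous homomorphisms in $k$ which agree on $Q\times2^\omega$. In particular,
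$$\kappa(\iota(w)\cdot k)=\delta(w)\kappa(k)\delta(w)^{-1}\quad(\forall w\in F\ \forall k\in M).$$
Therefore, $(k,w)\mapsto\kappa(k)\delta(w)$ is a continuous homomorphism from $G$ onto $H_0\Lambda=H$.
\end{proof}

\end{document}
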